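\documentclass[a4paper,twoside]{amsart}
\usepackage[hmargin={25mm,25mm},vmargin={25mm,25mm}]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathbb F}
\newcommand{\ii}{\mathrm i}

\begin{document}
\title{Sums of products of two projections: length and universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell(x)$ be the least $n$ such that $x=\sum_{i=1}^nQ_iP_i$ with orthogonal projections $P_i$, $Q_i$.
We determine $\ell(x)$ up to an additive constant, by means of two $2\times2$ operator inequalities, for every operator on an
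infinite-dimensional real or complex Hilbert space and for every element of a properly infinite von Neumann algebra.
We then show that no effective exact criterion exists. For each $n\geq2$, every finite system of polynomial equations in unitaries
is equivalent, over all unital $C^*$-algebras at once, to one equation $x=\sum_{i=1}^nQ_iP_i$ in which $x$ is a numerical matrix.
In particular, it is undecidable whether a matrix of a certain fixed size, taken with infinite multiplicity, has the form $Q_1P_1+Q_2P_2$.
\end{abstract}

\maketitle

\section{Introduction}

How many operators of a simple kind must be added to obtain a given operator on an infinite-dimensional Hilbert space $H$?
For some kinds a fixed number is enough. Every operator is a sum of five idempotents (Pearcy and Topping \cite{PT})
and of three commutators of idempotents (Aouichaoui \cite{Aou}), and every Hermitian operator is a real linear combination of four
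projections (Rabanovich \cite{Rab}). If the summands are contractions, their number has to grow with the norm. The model result here is
that of Kadison and Pedersen \cite{KaPe}: an operator of norm less than $n-2$ is a sum of $n$ unitaries.
Much of the subject is surveyed by Marcoux \cite{Marcoux}.

Our summands are the products $QP$ of two projections; all projections are orthogonal. Bikchentaev proved that finite sums of such
products exhaust $B(H)$ \cite{Bik1} and every properly infinite von Neumann algebra \cite{Bik2}.
Marcoux \cite{Marcoux} asked for the number $n(c)$ of summands needed for the operators of norm at most $c$.
Komisarski and Paszkiewicz \cite{KP} showed that a Hermitian sum of $n$ products lies between $-\frac n8$ and $n$, and that for even $n\geq4$
every Hermitian operator between $-\frac{(n-4)^2}{8n}$ and $n-2$ is such a sum. For Hermitian operators this gives
$8c+\frac83\leq n(c)\leq8c+10$. They left open the cases of non-Hermitian operators and of von Neumann algebras.

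Behind these estimates lies the problem of describing the sums of $n$ products. For $n=1$ it is solved by a theorem of Crimmins
(see \cite{RW,BS}): $T$ is a product of two projections if and only if $TT^*T=T^2$, and then $T$ is the product of the range projections of $T$ and $T^*$.
For $n=2$ one might expect a criterion like that of Fillmore \cite{Fil} for sums of two projections.

We give a two-part answer to this problem. First, a pair of operator inequalities is necessary for an arbitrary operator to be a sum of $n$ products,
and sufficient for it to be a sum of $n+46$ products. Second, the exact problem is universal for every $n\geq2$: it contains the solvability problem for every
finite system of polynomial equations in unitary operators. Consequently it is undecidable, and the set of sums of $n$ products can meet
a conic arc of matrices in any prescribed effectively closed set.

Undecidability is known for systems with many relations between unitaries or projections (Slofstra \cite{Slo}, Fritz \cite{Fritz}, see also \cite{PS}),
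and for quantum correlations of a fixed size (Fu, Miller and Slofstra \cite{FMS}). The point here is that one equation with four unknown projections,
and no side conditions, already encodes all such systems. We use the word universality by analogy with Mn\"ev's theorem \cite{Mnev}.
The main tools are a dilation (Lemma \ref{dil}), the equality case of an inequality for $QP$ (Lemma \ref{anchor}),
and two rigidity statements (Lemmas \ref{peel} and \ref{room}).

\section{Main results}

For a $*$-algebra $\A$ let $\Sigma_n(\A)$ be the set of sums $\sum_{i=1}^nQ_iP_i$ with projections $P_i,Q_i\in\A$.
Let $\M$ be a properly infinite von Neumann algebra, or the algebra of all bounded operators on an infinite-dimensional real Hilbert space.
For $x\in\M$ put $\ell(x)=\min\{n:x\in\Sigma_n(\M)\}$. For $t\geq0$ let $K_t$ be the set of those $x\in\M$ for which there are Hermitian $p,a,b\in\M$ with
\begin{equation}\label{lmi}
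\begin{pmatrix}p&a\\a&b\end{pmatrix}\geq0,\qquad
\begin{pmatrix}t-p&x-a\\x^*-a&a-b\end{pmatrix}\geq0,
\end{equation}
and put $\gamma(x)=\inf\{t:x\in K_t\}$.

\begin{theorem}\label{length}
Every $x\in\M$ satisfies $\gamma(x)\leq\ell(x)\leq\gamma(x)+46$.
\end{theorem}

For Hermitian operators the condition $\gamma(x)\leq n$ is the necessary condition of \cite{KP}.

\begin{proposition}\label{gauge}
We have $\|x\|\leq\gamma(x)\leq8\|x\|$. If $x=x^*$, then $\gamma(x)=\max(\|x_+\|,8\|x_-\|)$.
\end{proposition}

Thus $8c+46$ summands suffice for all elements of $\M$ of norm at most $c$, while $-c\cdot1$ needs at least $8c$.

We turn to the exact problem, and from now on the scalars are complex. Let $\F=\mathbb Q(\ii)$. By a \emph{system} we mean finitely many equations
$f(u_1,u_1^*,\dots,u_r,u_r^*)=0$, where each $f$ is a noncommutative polynomial over $\F$, written as a linear combination of words.
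It is \emph{solvable} in a unital $C^*$-algebra $\A\neq0$ if some unitaries of $\A$ satisfy it. The main result is the following.

\begin{theorem}\label{univ}
Let $n\geq2$. There is a polynomial time algorithm which assigns to every system $\mathcal S$ an integer $d$ and a matrix $x\in M_d(\F)$ such that,
for every unital $C^*$-algebra $\A\neq0$,
$$\mathcal S\text{ is solvable in }\A\quad\Longleftrightarrow\quad x\otimes1\in\Sigma_n(M_d(\A)).$$
If the equation $u_1=\lambda$ is added to $\mathcal S$, where $\lambda$ is a parameter on the unit circle, the same holds with
$x=x_0+\lambda x_1+\bar\lambda x_2$ for some $x_0,x_1,x_2\in M_d(\F)$.
\end{theorem}

By Crimmins' criterion the assumption $n\geq2$ cannot be dropped.

A set $\Omega\subset[0,1]$ is \emph{effectively closed} if it is obtained from $[0,1]$ by removing a computable sequence of (possibly empty)
open intervals with rational endpoints. Let $H$ be separable and infinite-dimensional.

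\begin{theorem}\label{sections}
Let $n\geq2$ and let $\Omega\subset[0,1]$ be effectively closed. There are $d$ and $a_0,a_1,a_2\in M_d(\F)$ such that
$$\Omega=\Big\{q\in[0,1]:\ \frac{a_0+qa_1+q^2a_2}{1+q^2}\otimes1\in\Sigma_n(B(H^d))\Big\}.$$
The equality remains true if $\Sigma_n(B(H^d))$ is replaced by its norm closure.
\end{theorem}

\begin{corollary}\label{undec}
For every $n\geq2$ there is $d$ such that the set $\{x\in M_d(\mathbb C):\ell(x\otimes1_H)\leq n\}$ is not semialgebraic,
and no algorithm decides whether a given $x\in M_d(\F)$ belongs to it.
\end{corollary}

In contrast, $\gamma(x\otimes1_H)$ is the value of a finite semidefinite program: applying a state of $B(H)$ entrywise, we may take
$p,a,b\in M_d(\mathbb C)$ in \eqref{lmi}. So the length of $x\otimes1_H$ is computable up to an additive constant, but not exactly.
Theorem \ref{univ} also has consequences in finite algebras.

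\begin{corollary}\label{finite}
Let $n\geq2$.
\begin{enumerate}
\item[(i)] It is NP-hard to decide, given $d$ and $x\in M_d(\F)$, whether $x\in\Sigma_n(M_d(\mathbb C))$.
\item[(ii)] There are $x\in M_d(\F)$, a $\mathrm{II}_1$ factor $\mathcal N$ and $\epsilon>0$ such that $x\otimes1\in\Sigma_n(M_d(\mathcal N))$,
while for every $k$ the normalized Hilbert--Schmidt distance from $x\otimes1_k$ to $\Sigma_n(M_{dk}(\mathbb C))$ is at least $\epsilon$.
\end{enumerate}
\end{corollary}

\section{Proofs}

We use the standard fact that $\left(\begin{smallmatrix}A&B\\B^*&C^*C\end{smallmatrix}\right)\geq0$ in $M_2(\M)$
implies $B=A^{1/2}cC$ for a contraction $c\in\M$. A rectangular matrix $V$ is called an isometry if $V^*V=1$.

\begin{lemma}\label{dil}
If $x\in K_1$, then $x=J^*QPJ$ for some projections $P,Q\in M_3(\M)$ and an isometry $J\in M_{3,1}(\M)$.
If $\|x\|\leq\frac18$, then $x\in K_1$ and we can arrange that $\|QP\|=\frac12$.
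\end{lemma}

\begin{proof}
By \eqref{lmi} we have $0\leq b\leq a$, $p\leq1$ and $p-2a+b\geq0$, so $a\leq p$. Hence $a=p^{1/2}hp^{1/2}$, where $0\leq h\leq s$ and $s$ is the support of $p$.
Also $a=p^{1/2}c_0b^{1/2}$ with a contraction $c_0$. Thus $hp^{1/2}=sc_0b^{1/2}$ and $p^{1/2}h^2p^{1/2}\leq b$.
Put $r=(h-h^2)^{1/2}$. Then $a-b\leq p^{1/2}r^2p^{1/2}$, and the second inequality in \eqref{lmi} gives
$x-a=(1-p)^{1/2}c\,rp^{1/2}$ with a contraction $c$. Take
$$P=\begin{pmatrix}1&0&0\\0&0&0\\0&0&0\end{pmatrix},\qquad
Q=\begin{pmatrix}h&r&0\\r&1-h&0\\0&0&0\end{pmatrix},\qquad
J=\begin{pmatrix}p^{1/2}\\c^*(1-p)^{1/2}\\(1-cc^*)^{1/2}(1-p)^{1/2}\end{pmatrix}.$$
Then $J^*QPJ=x$ and $\|QP\|^2=\|h\|$. If $\|x\|\leq\frac18$, then $\|x-\frac1{16}\|\leq\frac3{16}$, so \eqref{lmi} holds
with $t=1$ and $(p,a,b)=(\frac14,\frac1{16},\frac1{64})$. In this case $h=\frac14$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gauge}]
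Clearly $0\in K_t$, $K_s+K_t\subset K_{s+t}$ and $sK_t\subset K_{st}$. So $K_t$ increases with $t$ and $\gamma$ is sublinear.
The norm estimates follow from Lemma \ref{dil}. Let $x=x^*\neq0$ and $t=\max(\|x_+\|,8\|x_-\|)$.
Since $1+8\Re(QP)=(2P+2Q-1)^2\geq0$, Lemma \ref{dil} gives $\gamma(x)\geq t$. If $y=x_+/t$ and $E$ is the support of $x_-$,
the triple $(y+\frac14E,\,y+\frac1{16}E,\,y+\frac1{64}E)$ shows that $x/t\in K_1$.
\end{proof}

Two devices in the proof of Theorem \ref{length} come from \cite{KP}: off-diagonal blocks are cancelled by a symmetry, and the errors are placed in
different blocks. Telescoping infinite direct sums are classical; see \cite{PT}.

\begin{lemma}\label{pair}
Let $x\in K_1$ and let $E,F\in\M$ be projections with $EF=0$ and $F\sim1$. There is $D=FDF$ with $\|D\|\leq1$ such that $2(ExE+D)$ is a sum of two
products of two subprojections of $E+F$. If $\|x\|\leq\frac18$, we can arrange that $\|D\|\leq\frac12$.
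\end{lemma}

\begin{proof}
Take $J,P,Q$ from Lemma \ref{dil} and an isometry $W\in M_{1,3}(\M)$ with $WW^*\leq F$.
Then $U=EJ^*+W(1-JEJ^*)$ is an isometry with $UU^*\leq E+F$ and $U^*E=JE$.
The product $T=(UQU^*)(UPU^*)$ satisfies $ETE=ExE$, and $T+(1-2F)T(1-2F)=2(ExE+FTF)$.
\end{proof}

\begin{lemma}\label{swindle}
If $F_0\in\M$ is a projection, $1-F_0\sim1$, $y_0=F_0y_0F_0$ and $\|y_0\|\leq2$, then $\ell(y_0)\leq24$.
\end{lemma}

\begin{proof}
Write $1-F_0=\sum_{k\geq1}F_k$ with projections $F_k\sim1$. Let $N_k=8$ for even $k$ and $N_k=4$ for odd $k$.
Suppose that $y_k=F_ky_kF_k$ and $\|y_k\|\leq N_k/4$. Split $F_{k+1}$ into $N_k$ projections equivalent to $1$.
Apply Lemma \ref{pair} to $y_k/(2N_k)$, with $E=F_k$ and with each of these projections as $F$.
Adding the results, we get $y_{k+1}=F_{k+1}y_{k+1}F_{k+1}$ of norm at most $1$ such that $y_k-y_{k+1}$ is a sum of $2N_k$ products of
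subprojections of $F_k+F_{k+1}$. So the construction continues. Orthogonal strong sums of these projections represent
$\sum_{k\text{ even}}(y_k-y_{k+1})$ by $16$ products and $\sum_{k\text{ odd}}(y_k-y_{k+1})$ by $8$ products. These two operators add up to $y_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{length}]
For $x=QP$, $t=1$ and $(p,a,b)=(P,PQP,(PQP)^2)$, the matrices in \eqref{lmi} are $R^*R$ for the rows $R=(P,\ PQP)$ and $R=(1-P,\ (1-P)QP)$.
Hence $\Sigma_n(\M)\subset K_n$ and $\gamma\leq\ell$.

Now let $x\in\M$ and $m=\lceil\gamma(x)/2\rceil+10$. Choose projections $F_j\leq E_j$, $1\leq j\leq m$, with $\sum_jE_j=1$ and $F_j\sim E_j-F_j\sim1$. Put
$$z=\frac1{2(m-2)}\Big(x-\frac1{m-1}\sum_jE_jxE_j\Big).$$
Then $2\sum_j(1-E_j)z(1-E_j)=2(m-2)z+2\sum_jE_jzE_j=x$. By Proposition \ref{gauge} we have $\gamma(-\sum_jE_jxE_j)\leq8\|x\|\leq8\gamma(x)$, so
$$\gamma(z)\leq\frac{(m+7)\gamma(x)}{2(m-1)(m-2)}\leq\frac{(m+7)(m-10)}{(m-1)(m-2)}<1.$$
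Apply Lemma \ref{pair} to $z$, $1-E_j$ and $F_j$, and add over $j$. We obtain $\ell(x+2\sum_jD_j)\leq2m$ with contractions $D_j=F_jD_jF_j$.
Lemma \ref{swindle}, with $F_0=\sum_jF_j$, gives $\ell(-2\sum_jD_j)\leq24$. Therefore $\ell(x)\leq2m+24\leq\gamma(x)+46$.
\end{proof}

In the rest of this section $n\geq2$ is fixed and $\A\neq0$ is a unital $C^*$-algebra. We identify a numerical matrix $x$ with $x\otimes1$. For $e=1,2,\dots$ put
$$\delta=\frac1{16n^2},\qquad\zeta_e=-\frac12+\ii\delta^e,\qquad t_e=|\zeta_e|^2,\qquad\sigma_e=\sqrt{t_e(1-t_e)},\qquad\omega_e=1+(1-t_e)\zeta_e.$$
The numbers $t_e$ are distinct, and $\omega_e=\frac58+\frac12\delta^{2e}+\ii\delta^e(\frac34-\delta^{2e})$. Hence
\begin{equation}\label{omega}
\tfrac58\leq\Re\omega_e\leq\tfrac23,\qquad0<\Im\omega_{e+1}\leq2\delta\Im\omega_e,\qquad0<\arg\omega_{e+1}<\arg\omega_e<\tfrac\pi6.
\end{equation}
Consider the projections
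$$p_e=\begin{pmatrix}t_e&\sigma_e\\\sigma_e&1-t_e\end{pmatrix},\qquad
q_e=\begin{pmatrix}t_e&-\sigma_e\zeta_e/\bar\zeta_e\\-\sigma_e\bar\zeta_e/\zeta_e&1-t_e\end{pmatrix}.$$
From $1+\zeta_e+\bar\zeta_e=0$ we get
\begin{equation}\label{qp}
q_ep_e=\begin{pmatrix}\zeta_e^3&\sigma_e\zeta_e^2/\bar\zeta_e\\-\sigma_e\zeta_e&1-\omega_e\end{pmatrix},\qquad(p_e-q_e)^2=1-t_e.
\end{equation}
The points $\zeta_e^3$ lie on the boundary of the union of the numerical ranges of all products $QP$.
These ranges were described by Klaja \cite{Klaja}, and their union is known as the set of Bargmann invariants of order three \cite{PGNG}.
We need to know how these boundary points are attained.

\begin{lemma}\label{anchor}
Let $P,Q\in M_d(\A)$ be projections and let $J\in M_{d,k}(\A)$ be an isometry. Then $1+2\Re(\zeta_e^{-2}J^*QPJ)\geq0$.
If this element is zero, there is $V\in M_{d,k}(\A)$ such that $W=(J\ \,V)$ is an isometry, $PW=Wp_e$ and $QW=Wq_e$.
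\end{lemma}

\begin{proof}
The element $N=1+P/\zeta_e+Q/\bar\zeta_e$ satisfies $N^*N=1+2\Re(\zeta_e^{-2}QP)$. This proves the inequality and shows that equality means $NJ=0$.
The real and imaginary parts of $J^*NJ=0$ then give $J^*PJ=J^*QJ=t_e$. So $V=\sigma_e^{-1}(P-t_e)J$ is an isometry with
$J^*V=0$, $PJ=t_eJ+\sigma_eV$ and $PV=\sigma_eJ+(1-t_e)V$. The same holds for $Q$ and $V'=\sigma_e^{-1}(Q-t_e)J$.
Finally, $NJ=0$ says that $V'=-(\bar\zeta_e/\zeta_e)V$.
\end{proof}

\begin{lemma}\label{peel}
Let $X_1,\dots,X_m\in M_{d,nk}(\A)$ be isometries such that $X=(X_1\ \cdots\ X_m)$ satisfies $\|X^*X-1\|\leq\frac14$.
Let $V_{ie}\in M_{d,k}(\A)$ be isometries with
$$\sum_{e=1}^m\omega_e\sum_{i=1}^nV_{ie}V_{ie}^*=\sum_{e=1}^m\omega_eX_eX_e^*.$$
Then $(V_{1e}\ \cdots\ V_{ne})=X_eU_e$ for some unitaries $U_e\in M_{nk}(\A)$.
\end{lemma}

\begin{proof}
Taking real parts, we see that the ranges of all $V_{ie}$ lie in the range of $X$. Write $(V_{1e}\ \cdots\ V_{ne})=XB_e$.
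As $X$ is left invertible, $\sum_e\omega_eB_eB_e^*=\sum_e\omega_eE_e$, where $E_e$ is the projection onto the $e$-th group of $nk$ coordinates.
We prove by induction that $B_eB_e^*=E_e$ and $B_e^*B_e=1$. If this is known for all smaller indices, then
\begin{equation}\label{tail}
\sum_{f\geq e}\omega_fB_fB_f^*=\sum_{f\geq e}\omega_fE_f.
\end{equation}
Multiply by $\bar\omega_e$, take imaginary parts and compress by $E_e$. Since $\Im(\bar\omega_e\omega_f)<0$ for $f>e$, we get $E_eB_f=0$ for $f>e$.
Then \eqref{tail} gives $E_eB_eB_e^*=E_e$. Thus $B'=E_eB_e$ and $B''=(1-E_e)B_e$ satisfy $B'B'^*=E_e$ and $B''B'^*=0$.

The imaginary part of \eqref{tail}, compressed by $1-E_e$, gives $\|B''\|^2\leq2\delta$ by \eqref{omega}. Hence
$\epsilon:=\|XB''\|\leq(5\delta/2)^{1/2}<\frac1{2n}$. The $n$ block columns of $XB'+XB''$ are isometries, and $X$ is isometric on the range of $E_e$.
So the $n$ diagonal blocks of the projection $1-B'^*B'$ have norm at most $1-(1-\epsilon)^2<\frac1n$.
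The norm of a positive block matrix is at most the sum of the norms of its diagonal blocks, so this projection is zero.
Therefore $B'^*B'=1$ and $B''=B''B'^*B'=0$.
\end{proof}

We index the $k\times k$ blocks of a column in $M_{nk,k}(\A)$ by $\mathbb Z_n$. Let $\iota$ be the column with $1_k$ in place $0$ and zeros elsewhere.

\begin{proposition}\label{frames}
Given $M_{ef}\in M_{nk}(\F)$ for $1\leq e<f\leq m$, one can compute in polynomial time a matrix $x\in M_d(\F)$ with the following property.
For every $\A$, we have $x\in\Sigma_n(M_d(\A))$ if and only if there are unitaries $U_e=(u_{1e}\ \cdots\ u_{ne})\in M_{nk}(\A)$, with $u_{ie}\in M_{nk,k}(\A)$, such that
\begin{equation}\label{frame}
\sum_{i=1}^nu_{ie}=\sqrt n\,\iota\quad\text{for all }e,\qquad u_{ie}^*M_{ef}u_{if}=0\quad\text{for all $i$ and }e<f.
\end{equation}
\end{proposition}

\begin{proof}
Let $G$ be the Hermitian block matrix with diagonal blocks $n\sigma_e^21_{nk}$ and with blocks $\epsilon M_{ef}$ above the diagonal.
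For small rational $\epsilon>0$ it is a positive definite matrix over $\F$. Hence $G=Y^*Y$ for a rectangular matrix $Y=(Y_1\ \cdots\ Y_m)$ over $\F$.
To find $Y$ in polynomial time, diagonalize $G$ by Gaussian elimination and write each diagonal entry $r/s=rs/s^2$ as a sum of rational squares,
using the binary expansion of $rs$. The matrices $X_e=Y_e/(\sqrt n\,\sigma_e)$ are isometries, and $X_e^*X_f$ is a positive multiple of $M_{ef}$ for $e<f$.
We take $\epsilon$ so small that $\|X^*X-1\|\leq\frac14$.

Add $mk$ zero rows to $Y$, and let $d$ be the resulting number of rows. Let $J_1,\dots,J_m\in M_{d,k}(\F)$ be the inclusions onto $m$ disjoint groups of the new coordinates.
Put $L=1-\sum_eJ_eJ_e^*$, $A_e=\sqrt n\,X_e\iota$ and
\begin{equation}\label{defx}
x=nL+\sum_e\Big(n\zeta_e^3J_eJ_e^*+\frac{\sigma_e\zeta_e^2}{\bar\zeta_e}J_eA_e^*-\sigma_e\zeta_eA_eJ_e^*-\omega_eX_eX_e^*\Big).
\end{equation}
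The entries of $x$ lie in $\F$, because $\sigma_eA_e=Y_e\iota$ and $\sigma_e^2\in\mathbb Q$.

For later use we describe the representations of $x-y$ for any $y=LyL$. Call a family $(V_{ie},\rho_i)$ \emph{admissible} if, for each $i$,
the $V_{ie}=LV_{ie}\in M_{d,k}(\A)$ are isometries with mutually orthogonal ranges, and $\rho_i=\Pi_i-Q_i'P_i'$ for some subprojections $P_i',Q_i'$ of
$\Pi_i=L-\sum_eV_{ie}V_{ie}^*$. We claim that $x-y\in\Sigma_n(M_d(\A))$ if and only if some admissible family satisfies
\begin{equation}\label{adm}
\sum_iV_{ie}=A_e\quad\text{for all }e,\qquad\sum_e\omega_e\sum_iV_{ie}V_{ie}^*+\sum_i\rho_i=\sum_e\omega_eX_eX_e^*+y.
\end{equation}
Indeed, an admissible family defines isometries $W_{ie}=(J_e\ \,V_{ie})$ and projections
\begin{equation}\label{form}
P_i=P_i'+\sum_eW_{ie}p_eW_{ie}^*,\qquad Q_i=Q_i'+\sum_eW_{ie}q_eW_{ie}^*.
\end{equation}
By \eqref{qp},
$$Q_iP_i=L+\sum_e\Big(\zeta_e^3J_eJ_e^*+\frac{\sigma_e\zeta_e^2}{\bar\zeta_e}J_eV_{ie}^*-\sigma_e\zeta_eV_{ie}J_e^*-\omega_eV_{ie}V_{ie}^*\Big)-\rho_i,$$
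so $\sum_iQ_iP_i=x-y$ is equivalent to \eqref{adm}. Conversely, let $x-y=\sum_iQ_iP_i$ be any representation. Then
$$\sum_i\big(1+2\Re(\zeta_e^{-2}J_e^*Q_iP_iJ_e)\big)=n+2n\Re\zeta_e=0.$$
By Lemma \ref{anchor} every term vanishes, and we obtain isometries $W_{ie}=(J_e\ \,V_{ie})$ whose ranges reduce $P_i$ and $Q_i$.
For fixed $i$ these ranges are orthogonal, since $(P_i-Q_i)^2W_{ie}=(1-t_e)W_{ie}$. So $P_i$ and $Q_i$ have the form \eqref{form}, and the claim is proved.

Now let $y=0$. A solution of \eqref{frame} gives the admissible family $V_{ie}=X_eu_{ie}$, $\rho_i=0$, which satisfies \eqref{adm}.
Conversely, assume \eqref{adm}. All terms on the left of the second equation have positive real part, so $\Re\rho_i\leq\frac23\cdot\frac54<1$.
Thus $Q_i'P_i'$ is invertible in $\Pi_iM_d(\A)\Pi_i$. This forces $P_i'=Q_i'=\Pi_i$ and $\rho_i=0$.
Lemma \ref{peel} provides the unitaries $U_e$, and \eqref{frame} follows from $\sum_iV_{ie}=A_e$ and $V_{ie}^*V_{if}=0$.
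\end{proof}

For $n\geq3$ the equations \eqref{frame} will be enough to express multiplication. For $n=2$ we have to allow nonzero terms $\rho_i$ and keep control over them.
Note that in an admissible family $1-\rho_i$ is a product of two projections. For $T=1-\rho$, Crimmins' equation $TT^*T=T^2$ reads
\begin{equation}\label{crim}
(1-\rho)\rho^*(1-\rho)=0.
\end{equation}

\begin{lemma}\label{room}
Let $n=2$. For every $m$ there is $\eta\in(0,\frac14]$, independent of $d$, $k$ and $\A$, with the following property.
Let $X_1,\dots,X_m,Z\in M_{d,2k}(\A)$ and $\Lambda\in M_{2k}(\A)$. Put $X=(X_1\ \cdots\ X_m\ Z)$, and assume that $\|X^*X-1\|\leq\eta$ and $\|\Lambda-1\|\leq\eta$.
Suppose that $V_{ie}\in M_{d,k}(\A)$ are isometries, that $1-\rho_1$ and $1-\rho_2$ are products of two projections, and that
$$\sum_{e=1}^m\omega_e(V_{1e}V_{1e}^*+V_{2e}V_{2e}^*)+\rho_1+\rho_2=\sum_{e=1}^m\omega_eX_eX_e^*+Z\Lambda Z^*.$$
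Then $\rho_i=ZR_iZ^*$ for some $R_1,R_2$ with $R_1+R_2=\Lambda$.
\end{lemma}

\begin{proof}
Since $1-\rho_i$ is a contraction, $\Re\rho_i\geq0$, and both $\rho_i$ and $\rho_i^*$ vanish on the kernel of $\Re\rho_i$.
Taking real parts, we can therefore write $(V_{1e}\ V_{2e})=XB_e$ and $\rho_i=XR_iX^*$.
Let $E_1,\dots,E_m,E_0$ be the coordinate projections corresponding to $X_1,\dots,X_m,Z$. Put $E=1-E_0$ and $\Gamma=X^*X$, and place $\Lambda$ in the corner of $E_0$.
The hypothesis and \eqref{crim} become
\begin{gather}
\sum_e\omega_eB_eB_e^*+R_1+R_2=\sum_e\omega_eE_e+\Lambda,\label{one}\\
R_i^*=R_i\Gamma R_i^*+R_i^*\Gamma R_i-R_i\Gamma R_i^*\Gamma R_i.\label{two}
\end{gather}
Let $\Delta$ be the largest of the numbers $\|(1-E_e)B_e\|$, $\|ER_i\|$, $\|R_iE\|$. It suffices to show that $\Delta=0$ when $\eta$ is small.
Suppose not. Then there is a sequence of such data, with varying $d$, $k$ and $\A$, along which $\eta\to0$ and $\Delta>0$.
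A bounded sequence of block matrices with $k\times k$ blocks defines a matrix over the $C^*$-algebra $\prod M_k(\A)/\bigoplus M_k(\A)$. We call it the limit of the sequence.

\emph{Order zero.} Let $F_i=\lim R_i$ and $U_e=\lim B_e$. By \eqref{one}, $\Re F_i\leq\frac23E+E_0$. So $T=1-F_i$ has positive real part, and in a faithful representation
$\ker T=\ker T^*$ reduces $T$. On the orthogonal complement $T$ is injective with dense range, and there $F_i=0$, because $TF_i^*T=0$ by \eqref{two}.
Thus $F_i$ is a projection, and the bound on it gives $F_i\leq E_0$. The imaginary part of \eqref{one} gives $E_0U_e=0$.
Hence $F_1+F_2=E_0$ and $\sum_e\omega_eU_eU_e^*=\sum_e\omega_eE_e$. The two columns of $U_e$ are isometries, so Lemma \ref{peel} yields $U_eU_e^*=E_e$ and $U_e^*U_e=1$.
In particular $\Delta\to0$.

\emph{Order one.} Put
$$D_e=\lim\Delta^{-1}(1-E_e)B_e,\qquad\alpha_i=\lim\Delta^{-1}ER_i,\qquad\beta_i=\lim\Delta^{-1}R_iE,$$
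and $\alpha=\alpha_1+\alpha_2$, $\beta=\beta_1+\beta_2$. By the definition of $\Delta$, the elements $D_e,\alpha_i,\beta_i$ are not all zero.
Multiplying \eqref{two} by $\Delta^{-1}E$ on the left or on the right, we get $\beta_i=F_i\beta_i$ and $\alpha_i=\alpha_iF_i$.
As $F_1F_2=0$, it follows that $\alpha_i=\alpha F_i$ and $\beta_i=F_i\beta$. Multiplying \eqref{two} by $E$ on both sides, we see that $ER_iE=O(\Delta^2)$ and that
$\kappa=\lim\Delta^{-2}E(R_1+R_2)E$ satisfies
\begin{equation}\label{kappa}
\kappa^*=\alpha\alpha^*+\beta^*\beta-\alpha\beta.
\end{equation}
Let $e,f\geq1$ be distinct, and put $S=U_eD_e^*E_f$, $S'=E_eD_fU_f^*$. The $(e,f)$ block of \eqref{one} and the adjoint of its $(f,e)$ block, divided by $\Delta$, give
$\omega_eS+\omega_fS'=0$ and $\bar\omega_eS+\bar\omega_fS'=0$. Since $\omega_e/\omega_f$ is not real, $S=0$. Thus $D_e=E_0D_e$.
The $(e,0)$ and $(0,e)$ blocks now give
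\begin{equation}\label{ab}
E_e\alpha=-\omega_eU_eD_e^*,\qquad\beta E_e=-\omega_eD_eU_e^*.
\end{equation}

\emph{Order two.} Multiply the $(e,e)$ block of \eqref{one} by $\bar\omega_e\Delta^{-2}$ and take imaginary parts. The terms with coefficient $\omega_e$ drop out.
Those with coefficient $\omega_f$, $f\neq e$, have limit zero because $E_eD_f=0$. Hence $\Im(\omega_eE_e\kappa^*E_e)=0$. By \eqref{kappa} and \eqref{ab} this means that
$$\Im\big(2|\omega_e|^2\omega_e-\omega_e^3\big)\,U_eD_e^*D_eU_e^*=0.$$
The scalar factor is nonzero, since $\sin3\varphi>2\sin\varphi$ for $0<\varphi<\frac\pi6$. So all $D_e$ vanish.
By \eqref{ab}, so do $\alpha$ and $\beta$, and hence all $\alpha_i$ and $\beta_i$. This is a contradiction.
\end{proof}

A \emph{symmetry} is a Hermitian unitary.

\begin{proposition}\label{anti}
Let $n=2$ and fix $m\geq2$. Given $\mu_{ef},\nu_{ef}\in M_k(\F)$ for $1\leq e<f\leq m$, one can compute in polynomial time a matrix $x'\in M_d(\F)$ with the following property.
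For every $\A$, we have $x'\in\Sigma_2(M_d(\A))$ if and only if there are unitaries $g_1,\dots,g_m\in M_k(\A)$ such that
$g_e^*\mu_{ef}g_f=\nu_{ef}$ for $e<f$, and $g_1,g_2$ are anticommuting symmetries.
\end{proposition}

\begin{proof}
Put $M_{ef}=\diag(-\nu_{ef},\mu_{ef})$. The solutions of \eqref{frame} are then exactly the families
$$u_{ie}=\frac1{\sqrt2}\begin{pmatrix}1\\(-1)^ig_e\end{pmatrix},\qquad g_e\text{ unitary},\qquad g_e^*\mu_{ef}g_f=\nu_{ef}.$$
For a small rational $s>0$ let
$$\chi=(1+\ii s)\frac{1-s^2}{1+s^2},\qquad b=(1+\ii)\frac{1-\chi}\chi,\qquad\Lambda=\diag(\chi1_k,\bar\chi1_k).$$
Then $\Re((1-\chi)\bar\chi^2)=0$, and consequently $(1-\chi)^2\bar\chi=-\frac12|b|^2\chi^3$.
In the proof of Proposition \ref{frames}, enlarge $G$ so that $Y$ has two more block columns $Z_1,Z_2$, of width $k$, with
$$Z_j^*Z_j=1_k,\qquad Z_1^*Z_2=b1_k,\qquad Z_j^*Y_j=\epsilon(1_k\ \,1_k),\qquad Z_j^*Y_e=0\quad(e\neq j).$$
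Put $Z=(Z_1\ Z_2)$. Take $s$, depending only on $m$, and then $\epsilon$ so small that $G$ is positive definite and the norm conditions of Lemma \ref{room} hold.
Let $x'=x-y$, where $x$ is given by \eqref{defx} and $y=Z\Lambda Z^*$.

We record two facts. First, if $V_{ie}=X_eu_{ie}$, then $Z_j^*V_{ie}$ is zero for $e\neq j$, and is a positive multiple of $1+(-1)^ig_j$ for $e=j$.
Second, let $C_1,C_2\in M_k(\A)$ be projections, and put $C=\diag(C_1,C_2)$, $N=CZ^*ZC$ and $\rho=Z\Lambda CZ^*$. Then
\begin{equation}\label{gadget}
\begin{split}
(1-\rho)\rho^*(1-\rho)&=Z(C-\Lambda N)\Lambda^*(C-N\Lambda)Z^*\\
&=|b|^2Z\diag\big(\chi^3(C_1C_2C_1-\tfrac12C_1),\ \bar\chi^3(C_2C_1C_2-\tfrac12C_2)\big)Z^*.
\end{split}
\end{equation}
Indeed, the first row of the matrix between $Z$ and $Z^*$ consists of $(1-\chi)^2\bar\chi C_1+|b|^2\chi^3C_1C_2C_1$ and $-2\Re((1-\chi)\bar\chi^2)\,bC_1C_2$.
The second row is analogous.

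Suppose that the $g_e$ exist. Let $g=\diag(g_1,g_2)$, $C^{(i)}=\frac12(1-(-1)^ig)$, $V_{ie}=X_eu_{ie}$ and $\rho_i=Z\Lambda C^{(i)}Z^*$. Then \eqref{adm} holds.
By the first fact $\rho_i=\Pi_i\rho_i\Pi_i$. As $g_1$ and $g_2$ anticommute, \eqref{gadget} shows that $T=\Pi_i-\rho_i$ satisfies $TT^*T=T^2$.
The elements $Z_jcZ_l^*$ with $c\in C^*(g_1,g_2)\cong M_2(\mathbb C)$ span a finite-dimensional $*$-algebra containing $\rho_i$.
So $C^*(\Pi_i,\rho_i)$ is finite-dimensional and contains the range projections of $T$ and $T^*$.
By Crimmins' theorem the family is admissible, and $x'\in\Sigma_2(M_d(\A))$.

Conversely, let an admissible family satisfy \eqref{adm}. By Lemma \ref{room}, $\rho_i=ZR_iZ^*$ with $R_1+R_2=\Lambda$.
Lemma \ref{peel} then gives $V_{ie}=X_eu_{ie}$ for a solution of \eqref{frame}, and hence the unitaries $g_e$. Define $g$ and $C^{(i)}$ as above.
From $\rho_iV_{ie}=\rho_i^*V_{ie}=0$ we get
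$$R_i(1+(-1)^ig)=R_i^*(1+(-1)^ig)=0.$$
Thus $(1+g)^*\Lambda(1-g)=0$. Since $\Lambda$ is invertible and commutes with $g$, this says that $g=g^*$. It follows that $R_i=\Lambda C^{(i)}$.
Now \eqref{crim} and \eqref{gadget}, for $i=1,2$, give $(1\pm g_1)g_2(1\pm g_1)=0$. Adding these two equations, we obtain $g_1g_2g_1=-g_2$.
\end{proof}

\begin{remark}\label{param}
Suppose that the data in Proposition \ref{frames} or \ref{anti} are affine functions, over $\F$, of a parameter $\lambda$ with $|\lambda|=1$.
For small $\epsilon$ and $s$ we have $G=G_0+\lambda G_1+\bar\lambda G_1^*$ with $G_0\geq\frac14$ and $\|G_1\|\leq\frac1{16}$. Then
$$G=(\tfrac14+4\lambda G_1)^*(\tfrac14+4\lambda G_1)+(G_0-\tfrac1{16}-16G_1^*G_1),$$
and the last term is constant and positive definite. So $Y$ can be taken affine in $\lambda$, and the resulting matrix has the form $x_0+\lambda x_1+\bar\lambda x_2$.
\end{remark}

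The remaining steps are algebraic. Each of them takes polynomial time and preserves solvability, in both directions, for every $\A$.

\begin{lemma}\label{normal}
Every system is equivalent to finitely many equations in unitary unknowns from $M_k(\A)$, for some $k$, of the two types
$$\mathrm{(A)}\quad v^*\mu w=\nu\quad\text{with }\mu,\nu\in M_k(\F),\qquad\qquad\mathrm{(B)}\quad v_1v_2=v_3.$$
An additional equation $u_1=\lambda$ becomes an equation of type $\mathrm{(A)}$ with $\nu=\lambda1_k$.
\end{lemma}

\begin{proof}
Introduce unknowns for $1$ (by $uu=u$), for the adjoints, and for the initial segments of all words. We may then assume that the unknowns are $u_1,\dots,u_N$
and that each equation is either $u_iu_j=u_l$ or $\sum_jc_ju_j=0$, with the $c_j$ not all zero. Let $k=N+1$.
An unknown equal to $1$ is available by (B). So (A) can say that an unknown equals a given numerical unitary, or commutes with a given matrix.

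Take unknowns $w_1,\dots,w_N$ commuting with all matrix units $e_{jl}$, so that $w_j=1_k\otimes u_j$. The multiplicative equations become equations of type (B).
Take one more unknown $D$ with $w_j^*e_{jj}D=e_{jj}$ for $j\leq N$. As $D$ is unitary, this says that $D=\diag(u_1,\dots,u_N,u)$ for some unitary $u$.

Consider a linear equation. Let $p$ and $q$ be the rank one projections onto $(1,\dots,1)$ and $c=(c_1,\dots,c_N,0)$. Then
$$\|p\,DqD^*\|=\frac{\|\sum_jc_ju_j\|}{\sqrt{N+1}\,\|c\|_2}\leq\sqrt{\frac N{N+1}}<1.$$
A product of commuting projections has norm $0$ or $1$. So the linear equation holds if and only if $p$ commutes with the unitary $D(1-2q)D^*$.
This can be expressed by (A) and (B).
\end{proof}

\begin{proof}[Proof of Theorem \ref{univ} for $n\geq3$]
We pass through \emph{graded systems}. Their unknowns are unitaries $g_{e,a}\in M_k(\A)$, where $e$ runs over a finite set, $a\in\mathbb Z_n$ and $g_{e,0}=1$.
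Their equations have the form
\begin{equation}\label{graded}
\sum_{a\in\mathbb Z_n}g_{e,a}^*\,\mu_a\,g_{f,a+s}=0,\qquad s\in\mathbb Z_n,\quad\mu_a\in M_k(\F).
\end{equation}

First we express (A) and (B), using only $s=0$ and $a\in\{0,1,2\}$. Take an index $o$ and require $g_{o,1}$ and $g_{o,2}$ to commute with all matrix units.
For $a=1,2$ put $v_{e,a}=g_{o,a}^*g_{e,a}$. Then $v_{o,a}=1$, and \eqref{graded} allows us to impose any equation
$$\mu_0+v_{e,1}^*\mu_1v_{f,1}+v_{e,2}^*\mu_2v_{f,2}=0.$$
Represent each unknown $v$ of Lemma \ref{normal} by an index $e$, with the equation $v_{o,1}^*v_{e,1}=v_{o,2}^*v_{e,2}$, and let $v=v_{e,1}=v_{e,2}$.
Equations of type (A) are now available. For $v_1v_2=v_3$ take new indices $e,f$ and impose
$$v_{e,1}=v_1,\qquad v_{e,2}=1,\qquad v_{f,1}=v_3,\qquad v_{f,2}=v_2,\qquad v_{e,1}^*v_{f,1}=v_{e,2}^*v_{f,2}.$$
Here an equality $v=w$ is written as $v^*w=1$. Conversely, a solution of the equations (A) and (B) gives a solution of the graded system with $g_{o,a}=1$.

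Next we reduce a graded system to \eqref{frame}. For every index $e$ add an index $e'$ and, for $a\neq0$, the equations
$$g_{e,a}^*g_{e,a}=1,\qquad g_{e',a}^*g_{e',a}=1,\qquad g_{e,a}^*=g_{e',-a}.$$
They have the form \eqref{graded}, and they make unitarity a consequence of the system. Let $g_e$ be the column $(g_{e,a})_a$. Each equation reads $g_e^*Mg_f=0$,
where $M$ is supported on one cyclic block diagonal. For each equation take two fresh indices $\hat e,\hat f$, and replace it by
$$g_{\hat e}^*Mg_{\hat f}=0,\qquad g_e^*M_0g_{\hat e}=0,\qquad g_f^*M_0g_{\hat f}=0,\qquad\text{where }M_0=1-n\iota\iota^*.$$
Number the old indices first and let $\hat e<\hat f$. There is now at most one equation for each pair $e<f$, and there are no others.
This defines matrices $M_{ef}$, equal to zero for the unused pairs.

Given a solution of the graded system, put $g_{\hat e}=g_e$, $g_{\hat f}=g_f$ and $u_{ie}=n^{-1/2}(\theta^{ai}g_{e,a})_a$, where $\theta=\exp(2\pi\ii/n)$.
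Then $U_e$ is the product of a block diagonal unitary and the Fourier matrix, and $\sum_iu_{ie}=\sqrt n\,\iota$.
Moreover $u_{ie}^*M_{ef}u_{if}$ is a scalar multiple of $g_e^*M_{ef}g_f=0$.

Conversely, given a solution of \eqref{frame}, put $g_e=\sqrt n\,u_{1e}$. Then $g_{e,0}=(\sum_iu_{ie})^*u_{1e}=1$.
The equation $g_e^*M_0g_{\hat e}=0$ says that the isometries $u_{1e}$ and $u_{1\hat e}$ satisfy $u_{1e}^*u_{1\hat e}=1$, so they are equal.
Hence the $g_e$ solve the graded system. Proposition \ref{frames} and Remark \ref{param} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{univ} for $n=2$]
Start from Lemma \ref{normal}. Add an unknown $o$ commuting with all matrix units, add the equation $ov=vo$ for every unknown $v$,
and replace each equation $v_1v_2=v_3$ by $v_1v_2=v_3o$. An old solution extends by $o=1$, and a new solution gives an old one by $v\mapsto o^*v$.
So we may assume that all equations are of type (A) or of the form $v_1v_2=v_3v_4$.

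The equation $v_1v_2=v_3v_4$ holds if and only if the symmetries
$$S=\begin{pmatrix}0&v_1&0&0\\v_1^*&0&0&0\\0&0&0&-v_4\\0&0&-v_4^*&0\end{pmatrix},\qquad
S'=\begin{pmatrix}0&0&v_3&0\\0&0&0&v_2\\v_3^*&0&0&0\\0&v_2^*&0&0\end{pmatrix}$$
anticommute. Pass to $M_4(M_k(\A))$ and replace each unknown $v$ by $1_4\otimes v$. This form is forced by commutation with the matrix units $e_{jl}$ of $M_4$.
An equation $S^*(\pm e_{jl})(1_4\otimes v)=e_{ll}$, which is of type (A), prescribes the $l$-th column of a unitary $S$.
As symmetries, $S$ is determined by its columns $2,4$, and $S'$ by its columns $3,4$.
We thus obtain equations of type (A) only, together with the requirement that certain disjoint pairs $(S_j,S_j')$ of unknowns be anticommuting symmetries.

Replace each equation $v^*\mu w=\nu$ by
\begin{equation}\label{copy}
\hat v^*\mu\hat w=\nu,\qquad v^*\hat v=1,\qquad w^*\hat w=1,
\end{equation}
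with fresh unknowns $\hat v,\hat w$. Now no ordered pair of unknowns occurs in two equations. Divide the unknowns into three lists: the $S_j$, the $S_j'$, and the others.
Give the lists a common length $N$ by adding free unknowns, or pairs of anticommuting symmetries subject to no other condition. Such pairs exist because the matrix size is even.

Let $g_1,g_2,g_3$ be the block diagonal unitaries formed from the three lists. Being block diagonal is expressed by commutation with $\diag(1,\dots,N)\otimes1$,
which takes three equations of type (A). All the other equations can be collected, block by block, into nine equations $g_e^*\mu g_f=\nu$ with $e,f\in\{1,2,3\}$.
The remaining requirement is that $g_1$ and $g_2$ be anticommuting symmetries. Applying \eqref{copy} to these twelve equations, we arrive at the situation of
Proposition \ref{anti} with $m=27$, whatever the original system was. That proposition and Remark \ref{param} complete the proof.
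\end{proof}

The next proof uses the well-known simulation of stacks by affine maps; compare \cite{KCG}.

\begin{proof}[Proof of Theorem \ref{sections}]
Consider machines with states $1,\dots,r$, two binary stacks initially filled with zeros, and an infinite binary input $d_1d_2\dots$ read from left to right.
A step pushes a bit, or pops a bit and branches on it, or reads a bit and branches on it. Two stacks simulate a Turing machine.
So there is such a machine which, for $l=1,2,\dots$, reads $d_l$ and halts if the closed dyadic interval determined by $d_1,\dots,d_l$ lies in one of the first $l$
intervals removed in the definition of $\Omega$. It runs forever if and only if $\sum_ld_l2^{-l}\in\Omega$.

Encode a configuration by a point of $[0,1]^4$. Its coordinates are $s/r$ for the state $s$, the binary value of the unread input,
and $\sum_l2b_l3^{-l}$ for each stack $b_1b_2\dots$. A transition from $s$ to $s'$ involving the bit $b$ becomes a rational affine map.
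On the first coordinate it is $y\mapsto s'/r+2r(y-s/r)$. On the relevant other coordinate it is $y\mapsto2y-b$ (read), $y\mapsto3y-2b$ (pop) or $y\mapsto(y+2b)/3$ (push).
This map keeps an encoded configuration in the cube exactly when the state is $s$ and, for a read or a pop, $b$ is a possible first binary digit or the top bit, respectively.
Let $f_1,\dots,f_N$ be these maps, and let $c_0=(1/r,q,0,0)$ be the initial point. Then $q\in\Omega$ if and only if there is an infinite \emph{path}:
a sequence $c_0,c_1,\dots$ in $[0,1]^4$ with $c_{t+1}\in\{f_1(c_t),\dots,f_N(c_t)\}$.

Consider the following equations in operators $0\leq h_1,\dots,h_4\leq1$ and $S_0,\dots,S_N$:
$$S_0^*S_0=1,\qquad\sum_{j=1}^NS_j^*S_j=1,\qquad h_lS_0=c_{0,l}S_0,\qquad h_lS_j=S_jf_{j,l}(h_1,\dots,h_4)\quad(j\geq1).$$
Substitute $h_l=\frac12(1+\Re u)$ and $S_j=\Re v+\ii\Re w$, with new unitary unknowns each time. All positive contractions and all contractions, respectively, have these forms.
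Take one more unknown $u_1=\lambda$, where $\lambda=(1+\ii q)^2/(1+q^2)$, and write $h_2S_0=qS_0$ as $\ii(u_1+1)h_2S_0=(u_1-1)S_0$.
We obtain a system with parameter $\lambda$, and Theorem \ref{univ} gives a matrix of the required form.

If there is a path, write $H=\bigoplus_{t\geq0}H_t$ with infinite-dimensional $H_t$. Let $h_l=c_{t,l}$ on $H_t$, and let $S_0$ be an isometry onto $H_0$.
For $j\geq1$ let $S_j$ map $H_t$ unitarily onto $H_{t+1}$ if $f_j$ is the map chosen at step $t$, and let it vanish on $H_t$ otherwise. This solves the system in $B(H)$.

Conversely, suppose that the system is solvable in some $\A$, and represent $\A$ unitally on a nonzero Hilbert space.
A nonzero vector in the range of $S_0$ is a joint eigenvector of the $h_l$ with eigenvalue $c_0$.
If $\xi$ is a joint eigenvector with eigenvalue $c$, then $S_j\xi\neq0$ for some $j\geq1$, and $S_j\xi$ has eigenvalue $f_j(c)$.
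All joint eigenvalues lie in the cube, so there is a path. Finally, if our matrix lies in the norm closure of $\Sigma_n(B(H^d))$, then it lies in $\Sigma_n(M_d(\A))$
for $\A=\ell^\infty(B(H))/c_0(B(H))$, and the same conclusion applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{undec}]
Apply Theorem \ref{sections} to the set consisting of $0$ and of the numbers $1/j$ for which the $j$-th Turing machine does not halt.
This set is effectively closed. It is countably infinite, so it is not semialgebraic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
For (i), apply Theorem \ref{univ} with $\A=\mathbb C$ to the system $u_j^2=1$, $\sum_jc_ju_j=0$ with integers $c_j$. Its solvability is the NP-complete partition problem.

For (ii), we use the following consequence of the theorem $\mathrm{MIP}^*=\mathrm{RE}$ \cite{MIP}, as stated in \cite{PS}: there is a boolean constraint system whose algebra has a tracial state,
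but has no unital $*$-homomorphism into an ultrapower $\mathcal R^{\mathcal U}$ of the hyperfinite $\mathrm{II}_1$ factor.
This algebra is defined by finitely many rational polynomial relations between symmetries, that is, by a system. Let $x$ be the corresponding matrix.
An extreme tracial state gives a solution in a finite factor, and tensoring with $\mathcal R$ gives one in a $\mathrm{II}_1$ factor $\mathcal N$.
If the distances in (ii) had infimum zero, then $x$ would lie in $\Sigma_n(M_d(\A))$ for a tracial ultraproduct $\A$ of matrix algebras.
Such an $\A$ embeds unitally in $\mathcal R^{\mathcal U}$, which contradicts Theorem \ref{univ}.
\end{proof}

\section{Final remarks}

We have not tried to optimize the constant $46$ in Theorem \ref{length}. It cannot be replaced by a number smaller than $4$:
we have $\gamma(-c\cdot1)=8c$, whereas $\ell(-c\cdot1)\geq2+4c+4\sqrt{c^2+c}$ by \cite{KP}.

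The matrices constructed for Theorem \ref{univ} are complex and not Hermitian, and the proof depends on the distinct arguments of the numbers $\omega_e$.
We do not know whether $\ell(x\otimes1_H)$ is computable for Hermitian $x\in M_d(\F)$, or whether Theorem \ref{univ} has an analogue over the reals.
The least size $d$ for which Corollary \ref{undec} holds is also unknown to us.

\begin{thebibliography}{99}
\bibitem{Aou} M. A. Aouichaoui, \emph{Optimal lengths of commutators of idempotents and similarity of nilpotent operators to their negatives}, arXiv:2611.01316.

\bibitem{BS} J. Bhattacharjee, J. Sarkar, \emph{Products of two orthogonal projections}, arXiv:2411.01831.

\bibitem{Bik1} A. M. Bikchentaev, \emph{On the representation of linear operators in a Hilbert space as finite sums of products of projections}, Dokl. Akad. Nauk 393 (2003), 444--447.

\bibitem{Bik2} A. M. Bikchentaev, \emph{On the representation of elements of a von Neumann algebra in the form of finite sums of products of projections}, Siberian Math. J. 46 (2005), 24--34.

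\bibitem{Fil} P. A. Fillmore, \emph{On sums of projections}, J. Funct. Anal. 4 (1969), 146--152.

\bibitem{Fritz} T. Fritz, \emph{Quantum logic is undecidable}, arXiv:1607.05870.

\bibitem{FMS} H. Fu, C. A. Miller, W. Slofstra, \emph{The membership problem for constant-sized quantum correlations is undecidable}, arXiv:2101.11087.

\bibitem{MIP} Z. Ji, A. Natarajan, T. Vidick, J. Wright, H. Yuen, \emph{$\mathrm{MIP}^*=\mathrm{RE}$}, arXiv:2001.04383.

\bibitem{KaPe} R. V. Kadison, G. K. Pedersen, \emph{Means and convex combinations of unitary operators}, Math. Scand. 57 (1985), 249--266.

\bibitem{Klaja} H. Klaja, \emph{The numerical range and the spectrum of a product of two orthogonal projections}, arXiv:1212.1996.

\bibitem{KCG} P. Koiran, M. Cosnard, M. Garzon, \emph{Computability with low-dimensional dynamical systems}, Theoret. Comput. Sci. 132 (1994), 113--128.

\bibitem{KP} A. Komisarski, A. Paszkiewicz, \emph{Sums of compositions of pairs of projections}, J. Operator Theory 74 (2015), 307--317; arXiv:1406.3522.

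\bibitem{Marcoux} L. W. Marcoux, \emph{Projections, commutators and Lie ideals in $C^*$-algebras}, Math. Proc. R. Ir. Acad. 110A (2010), 31--55.

\bibitem{Mnev} N. E. Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. 1346, Springer, 1988, 527--543.

\bibitem{PS} C. Paddock, W. Slofstra, \emph{Satisfiability problems and algebras of boolean constraint system games}, arXiv:2310.07901.

\bibitem{PT} C. Pearcy, D. Topping, \emph{Sums of small numbers of idempotents}, Michigan Math. J. 14 (1967), 453--465.

\bibitem{PGNG} S. S. Pratapsi, J. Gouveia, L. Novo, E. F. Galv\~ao, \emph{An elementary characterization of Bargmann invariants}, arXiv:2506.17132.

\bibitem{Rab} V. Rabanovich, \emph{Every bounded self-adjoint operator is a real linear combination of $4$ orthoprojections}, arXiv:1608.04445.

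\bibitem{RW} H. Radjavi, J. P. Williams, \emph{Products of self-adjoint operators}, Michigan Math. J. 16 (1969), 177--185.

\bibitem{Slo} W. Slofstra, \emph{Tsirelson's problem and an embedding theorem for groups arising from non-local games}, J. Amer. Math. Soc. 33 (2020), 1--56.
\end{thebibliography}
\end{document}
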